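\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\qed}{\hfill\ensuremath{\Box}}
\newenvironment{Proof}{\noindent{\bf Proof\ }}{\qed}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}

\title{A Rigid Real Closed Field from a Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Marker and Steinhorn that
some non-Archimedean real closed field of transcendence degree two is rigid.
The field is the real closure of $\Q(t,y)$, where $y$ is a power series in $t$
whose coefficients are chosen two at a time.
\end{abstract}

A structure is called {\em rigid} when the identity is its only automorphism.
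The ordering of a real closed field can be read off from its squares, so
automorphisms of such a field are increasing. They also fix $\Q$, and therefore
an Archimedean real closed field is rigid.

Non-Archimedean examples are harder to find. Uncountable ones were obtained by
Shelah \cite{ss} from diamond principles, and then by Mekler and Shelah
\cite{ms} in ZFC. Answering a 2018 MathOverflow question of Enayat, Marker and
Steinhorn \cite{mst} found a countable one, of transcendence degree two. They
build a type from a nested sequence of cells, and their key step is a five-case
analysis of definable maps of the plane using o-minimality. Lange \cite{lange}
extended that argument to all countable transcendence degrees greater than one.
Ghioca, Marker and Steinhorn \cite{gms}, starting from the field of \cite{mst}
and using bounds on heights, reached transcendence degree $\aleph_1$.

Here we give a new proof of the Marker--Steinhorn theorem,
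Theorem~\ref{theorem} below. From \cite{mst} we keep the plan of diagonalizing
against countably many potential automorphisms. We replace the analysis of
definable maps by one observation: if an automorphism $\sigma$ moves $t$, and
$w=a+bt+\cdots$ is a power series in the field, then the three elements
$$t,\qquad w,\qquad \frac{\sigma w-w}{\sigma t-t}$$
are infinitely close to $0$, $a$ and $b$. In transcendence degree two these
elements satisfy a polynomial relation, and we choose $a$ and $b$ to violate it.
No model theory or semialgebraic geometry is needed.

\section{Preliminaries}

Order the field $\Q((t))$ of formal Laurent series by the sign of the lowest
nonzero coefficient, and let $\calR$ be its real closure. An element of $\calR$
is {\em infinitesimal} if its absolute value is less than every positive
rational; $t$ is an example. We write $a\approx b$ when $a-b$ is infinitesimal.
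Note that if $H$ is a polynomial over $\Q$ and $a_i\approx r_i\in\Q$, then
$H(a_1,\dots,a_n)\approx H(r_1,\dots,r_n)$.

We use two standard facts.
\begin{itemize}
\item (real closures) If $E$ is a subfield of $\calR$, the elements of $\calR$
algebraic over $E$ form a real closed field, the real closure of $E$. Each
order-preserving automorphism of $E$ extends uniquely to an automorphism of this
field (Artin--Schreier; see \cite[XI, \S2]{lang}).

\item (powers of $t$) If $0<\epsilon\in\calR$, then $t^m<\epsilon$ for all large
$m$. Indeed, $1/\epsilon$ is a root of a monic polynomial over $\Q((t))$, so it
is at most the sum of the absolute values of the coefficients, and this sum is
less than $t^{-m}$ for large $m$.
\end{itemize}

\section{Construction of a rigid field of transcendence degree two}

We first record the case of \cite[Proposition 2.1]{mst} that will give the lower
bound on the transcendence degree.

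\begin{Proposition}\label{td1}
The real closure of $\Q(t)$ is not rigid.
\end{Proposition}

\begin{Proof}
The automorphism $f(t)\mapsto f(2t)$ of $\Q(t)$ preserves the sign of the lowest
coefficient, so it extends to the real closure.
\end{Proof}

\begin{Theorem}\label{theorem}
For a suitable $y\in\Z[[t]]$, the real closure of $\Q(t,y)$ is a rigid
non-Archimedean real closed field of transcendence degree two.
\end{Theorem}

The proof rests on the following lemma, which says that a secant has nearly the
slope of the tangent.

\begin{Lemma}\label{main}
Let $\sigma$ be an automorphism of a real closed subfield $K$ of $\calR$
containing $t$, and let $w=a+bt+\cdots\in K\cap\Q[[t]]$. If $\sigma t=t$, then
$\sigma w=w$. If $\sigma t\ne t$, then
$$\frac{\sigma w-w}{\sigma t-t}\approx b.$$
\end{Lemma}

\noindent{\bf Proof of Theorem~\ref{theorem} from Lemma~\ref{main}}

Let $\Omega$ be the algebraic closure of the rational function field
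$\Q(X_1,X_2)$. It is countable, and every field of characteristic $0$ and
transcendence degree at most two embeds in it. List as $(t_n,y_n,u_n,v_n)$,
$n=0,1,\dots$, all quadruples from $\Omega$ in which $0$, $t_n$ and $u_n$ are
distinct.

We define $y=\sum_{i\ge0}c_it^i$ by recursion. Given $c_0,\dots,c_{2n-1}$, let
$p_n(X)=\sum_{i<2n}c_iX^i$ and form the following elements of $\Omega$:
$$w_n=\frac{y_n-p_n(t_n)}{t_n^{2n}},\qquad
w_n'=\frac{v_n-p_n(u_n)}{u_n^{2n}},\qquad
d_n=\frac{w_n'-w_n}{u_n-t_n}.$$
Any three elements of $\Omega$ are algebraically dependent, so
$H_n(t_n,w_n,d_n)=0$ for some nonzero $H_n\in\Q[T,W,D]$. As $t_n\neq0$, we may
divide $H_n$ by a power of $T$ and assume that $H_n(0,W,D)$ is not the zero
polynomial. Choose integers $c_{2n}$ and $c_{2n+1}$ with
\begin{equation}\label{choice}
H_n(0,c_{2n},c_{2n+1})\ne0.
\end{equation}

Let $K$ be the real closure of $\Q(t,y)$. It is non-Archimedean and has
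transcendence degree at most two. Fix an embedding $\iota:K\to\Omega$.

Suppose that an automorphism $\sigma$ of $K$ moves $t$. Then $\iota$ sends
$(t,y,\sigma t,\sigma y)$ to $(t_n,y_n,u_n,v_n)$ for some $n$. Put
$$w=\frac{y-p_n(t)}{t^{2n}}=c_{2n}+c_{2n+1}t+\cdots,\qquad
d=\frac{\sigma w-w}{\sigma t-t}.$$
Since $\sigma w=(\sigma y-p_n(\sigma t))/(\sigma t)^{2n}$, the map $\iota$ sends
$w,\sigma w,d$ to $w_n,w_n',d_n$. Hence $H_n(t,w,d)=0$. Now $t\approx0$ and
$w\approx c_{2n}$, while $d\approx c_{2n+1}$ by Lemma~\ref{main}. So the
rational number $H_n(0,c_{2n},c_{2n+1})$ is infinitesimal, contradicting
\eqref{choice}.

Thus every automorphism of $K$ fixes $t$. By Lemma~\ref{main} it fixes $y$ as
well, so it is the identity on $\Q(t,y)$ and hence on $K$. Therefore $K$ is
rigid. By Proposition~\ref{td1}, $K$ is not the real closure of $\Q(t)$, so its
transcendence degree is exactly two. \qed

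\medskip
\noindent{\bf Proof of Lemma~\ref{main}}

Let $u=\sigma t$, a positive infinitesimal. Given $0<\epsilon\in K$, choose
$m\ge1$ such that $t^m$ is less than both $\epsilon$ and $\sigma^{-1}\epsilon$.
Then $u^m<\epsilon$ too. Let $p\in\Q[X]$ be the truncation of $w$ to terms of
degree at most $m$. We have $|w-p(t)|<t^m$, and applying $\sigma$ gives
$|\sigma w-p(u)|<u^m$. Hence
$$|(\sigma w-w)-(p(u)-p(t))|<2\epsilon.$$
If $u=t$, this says that $|\sigma w-w|<2\epsilon$ for every positive
$\epsilon\in K$, so $\sigma w=w$. If $u\ne t$, take $\epsilon=t|u-t|$ and divide
by $|u-t|$ to get
$$\frac{\sigma w-w}{u-t}\approx\frac{p(u)-p(t)}{u-t}\approx b.$$
The last step holds because $(u^i-t^i)/(u-t)=u^{i-1}+u^{i-2}t+\dots+t^{i-1}$ is
infinitesimal for $i\ge2$. \qed

\section{Remarks and Questions}

The proof of Theorem~\ref{theorem} is complete, and uses nothing from this
section.

\begin{enumerate}
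\item If we allow algebraic coefficients, the series can be written down.
{\em For
$$y=\sum_{i\ge0}c_it^i,\qquad c_i=2^{\,2^{-i^2}},$$
the real closure $K$ of $\Q(t,y)$ is rigid, and so has transcendence degree two.}

Here we take $\calR$ to be the real closure of $k((t))$, where $k$ is the field
of real algebraic numbers. Automorphisms of $K$ fix $k$, so Lemma~\ref{main}
holds for $w\in K\cap k[[t]]$ with the same proof, and it suffices to rule out
an automorphism $\sigma$ that moves $t$. The ring $\Q[t,y,\sigma t,\sigma y]$
has dimension at most two, so its affine Hilbert function is $O(N^2)$
\cite[Chapter 9]{clo}. That is, the monomials of degree at most $N$ in the four
generators span a $\Q$-space of dimension $O(N^2)$.

For large $n$ let $F_n=\Q(c_0,\dots,c_{n-1})=\Q(c_{n-1})$, and put
$$w=c_n+c_{n+1}t+\cdots,\qquad d=\frac{\sigma w-w}{\sigma t-t},\qquad
e=t^n(\sigma t)^n(\sigma t-t).$$
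Each of $e,et,ew,ed$ is a polynomial over $F_n$ of degree at most $2n+2$ in the
four generators. With $r=n^3$, the $(r+1)^3>n^9$ products $e^{3r}t^iw^jd^l$, for
$0\le i,j,l\le r$, therefore lie in an $F_n$-space of dimension $O(n^8)$. So
$H(t,w,d)=0$ for a nonzero $H$ over $F_n$ of degree at most $r$ in each
variable. As before, we may assume that $H(0,W,D)\neq0$, and Lemma~\ref{main}
gives $H(0,c_n,c_{n+1})=0$. This is impossible, because the degree $2^{2n-1}$ of
$c_n$ over $F_n$ and the degree $2^{2n+1}$ of $c_{n+1}$ over $F_n(c_n)$ both
exceed $r$.

\item The method also applies to many series at once. {\em There is a rigid
non-Archimedean real closed field of transcendence degree $\kappa$ whenever
$2\le\kappa\le2^{\aleph_0}$.} For $\kappa\le\aleph_1$ this is known from
\cite{lange} and \cite{gms}.

Let $\Omega^*$ be a countable algebraically closed field of characteristic $0$
and infinite transcendence degree. Fix $s\ge1$ and a tuple
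$\tau=(x,z_1,\dots,z_s,u,v)$ from $\Omega^*$ of transcendence degree at most
$s+1$, with $0,x,u$ distinct. For each $m\geq1$ and all
$p_1,\dots,p_s\in\Q[X]$ of degree less than $m$, put
$$w_j=\frac{z_j-p_j(x)}{x^m},\qquad w'=\frac{v-p_1(u)}{u^m},\qquad
d=\frac{w'-w_1}{u-x},$$
and fix a polynomial $H$ over $\Q$, not divisible by its first variable, with
$H(x,w_1,\dots,w_s,d)=0$. Let $U_\tau$ be the set of $s$-tuples of series
$y_j=\sum_ic_{j,i}t^i\in\Q[[t]]$ such that, for some $m$, the polynomial $H$
attached to their truncations below degree $m$ satisfies
$$H(0,c_{1,m},\dots,c_{s,m},c_{1,m+1})\ne0.$$
This set is open and dense in the $t$-adic topology. So is the set defined by
$P(t,y_1,\dots,y_s)\ne0$, for each nonzero polynomial $P$ over $\Q$.

Mycielski's theorem \cite[19.1]{kechris} says that, given countably many dense
open sets $U_i\subseteq Z^{s_i}$, where $Z$ is a nonempty Polish space without
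isolated points, there is $S\subseteq Z$ of size $2^{\aleph_0}$ such that every
$s_i$-tuple of distinct elements of $S$ lies in $U_i$, for all $i$. Apply it to
$Z=\Q[[t]]$ and all the sets above. For nonempty $Y\subseteq S$, the real
closure $K$ of $\Q(t,Y)$ has transcendence degree $1+|Y|$. Suppose that an
automorphism $\sigma$ of $K$ moves $t$. Choose distinct $y_1,\dots,y_s\in Y$
such that $\sigma t$ and $\sigma y_1$ are algebraic over $\Q(t,y_1,\dots,y_s)$,
and let $\tau$ be an isomorphic copy of
$(t,y_1,\dots,y_s,\sigma t,\sigma y_1)$ in $\Omega^*$. As in the proof of
Theorem~\ref{theorem}, Lemma~\ref{main} gives
$H(0,c_{1,m},\dots,c_{s,m},c_{1,m+1})=0$ for every $m$, contradicting
$(y_1,\dots,y_s)\in U_\tau$. So every automorphism fixes $t$, hence $Y$, hence
$K$.

\item Ghioca, Marker and Steinhorn \cite{gms} ask for a ZFC example of a
non-Archimedean real closed field of size $2^{\aleph_0}$ with a property
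stronger than rigidity: no two distinct pairs of algebraically independent
elements have the same type. Can the set $S$ above be chosen to give one?

\item The argument of \cite{mst} has the advantage of working for o-minimal
expansions of real closed fields in countable languages, whereas ours relies on
polynomial relations. Is there an equally short proof in that setting?
\end{enumerate}

\end{document}
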